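\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ve}{\varepsilon}
\newcommand{\w}[1]{\widetilde{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Socle}{Socle}

\title[The $SL_n$ support theorem via vanishing cycles]
{The support theorem for the $SL_n$ Hitchin fibration:\\
a proof by vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
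We give a short proof of de Cataldo's theorem that, for $\deg D>2g-2$, every
support of the $D$-twisted $SL_n$ Hitchin fibration meets the elliptic locus.
Non-reduced spectral curves are excluded by adding a flag at one point of the
curve, and reducible ones by a residue computation. The proof uses no group
scheme action, no support inequality and no $\delta$-regularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Fix an algebraically closed field $k$ of characteristic zero, a connected
nonsingular projective curve $C$ of genus $g$ over $k$, and a line bundle $D$
on $C$ with $\deg D>2g-2$. Fix also a rank $n\geq 1$ and a line bundle
$\Lambda$ on $C$ whose degree is prime to $n$.

The stable Higgs bundles $(E,\phi\colon E\to E\otimes D)$ of rank $n$ with
$\det E\cong\Lambda$ and $\tr\phi=0$ form a nonsingular variety $\check M_n$.
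The characteristic polynomial of $\phi$ defines the projective Hitchin morphism
\[
\check h_n\colon \check M_n\longrightarrow
\check A_n:=\bigoplus_{i=2}^n H^0(C,D^{\otimes i}).
\]
By the decomposition theorem \cite{bbd}, the complex $R\check h_{n*}\oql$ is a
direct sum of shifts of simple perverse sheaves. The generic points of their
supports form a finite set, written $\Socle(R\check h_{n*}\oql)$. The elliptic
locus $\check A_n^{\rm ell}\subseteq\check A_n$ consists of the points whose
spectral curve is geometrically integral.

B.C.~Ng\^o \cite{ngo} described the part of the socle that lies in the elliptic
locus, in terms of endoscopy. For $GL_n$, P.-H.~Chaudouard and G.~Laumon
\cite{cl} showed that nothing appears outside of that locus. The corresponding
statement for $SL_n$ is the main result of M.A.~de~Cataldo's paper \cite{dc},
and it is the statement that we reprove here.

\begin{tm}\label{main}
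{\rm ({\bf $SL_n$ socle} \cite{dc})}
$\Socle(R\check h_{n*}\oql)\subseteq\check A_n^{\rm ell}$.
\end{tm}

The proof in \cite{dc} follows the plan of \cite{cl}, and plays two
inequalities against each other. The first is Ng\^o's support inequality. To
apply it, one needs the dimension of all the Hitchin fibers, an action of the
Prym group scheme with affine stabilizers, and a polarization of the Tate module
of that group scheme. The second is a multi-variable $\delta$-regularity
inequality, which comes from the Severi inequality. Polarizability is now known
in great generality \cite{af}, and the method has been extended to endoscopic
and to singular moduli spaces \cite{ms1,ms2}, and to other groups \cite{dffm}.
All the proofs of Theorem \ref{main} that we know of pass through the support
inequality.

The proof below needs none of these ingredients. Apart from the basic properties
of the moduli space and the decomposition theorem, it uses Serre duality on $C$
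and two formal properties of vanishing cycles. It has three steps.

\begin{enumerate}
\item
If a function on the base vanishes on a support, then its pull-back to the total
space has a critical point over every point of that support (Lemma \ref{crit}).
To exclude a subvariety, it is thus enough to produce one suitable function.

\item
Add to $(E,\phi)$ an invariant flag at a general point $p\in C$. The eigenvalues
of $\phi(p)$ become functions on the resulting moduli space, and their
differences have no critical points. This excludes the subvarieties along which
the spectral curves are non-reduced (Proposition \ref{reduced}).

\item
If the characteristic polynomial is a product of two coprime factors, then the
residues of the variation of the trace of one factor define a covector conormal
to the locus of products. A Higgs bundle that is critical for this covector must
split, so it is not stable (Proposition \ref{covector}). This excludes the
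remaining non-elliptic subvarieties.
\end{enumerate}

Several of the tools are borrowed. Step (1) is the codimension one form of the
principle, due to L.~Migliorini and V.~Shende \cite{mish}, that supports are
constrained by transversality. It cannot be applied directly over the whole of
$\check A_n$, since the differential of $\check h_n$ is zero wherever $\phi=0$;
this is the reason for step (2). The moduli space in step (2) is the parabolic
Hitchin space of Z.~Yun \cite{yun}, with the marked point held fixed; its
supports are studied in \cite{ms3} by Ng\^o's method. The smoothness of the
evaluation of the Higgs field at a point was used, together with vanishing
cycles, by D.~Maulik and J.~Shen \cite[\S4]{ms1} in order to pass from
$\deg D>2g-2$ to $D=K_C$, with Theorem \ref{main} as an input. The deformation
theory is that of \cite{nit,br}. Step (3) was suggested by the well-known fact
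that generic residues force a spectral curve to be integral; see, for example,
\cite[\S8]{dgt}. What we believe to be new is the use of the flag to exclude
non-reduced curves, and the covector of step (3).

Each of the remaining sections opens with a summary of its contents.

\section{Preliminaries}\label{prelim}

In \S\ref{moduli} we fix the notation and state what we use about the moduli
space. \S\ref{supports} contains two general lemmas on supports.
\S\ref{variations} contains the one deformation-theoretic computation of the
paper, which is applied once in \S\ref{nonred} and once in \S\ref{reducible}.

Varieties are separated schemes of finite type over $k$, and points are closed
unless they are called generic. Theorem \ref{main} is trivial for $n=1$, so we
assume that $n\geq2$.

\subsection{The Hitchin fibration}\label{moduli}

From now on we write $h\colon M\to A$ for
$\check h_n\colon\check M_n\to\check A_n$. We set
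\[
L:=K_C\otimes D^{-1},\qquad\text{so that}\qquad \deg L<0 .
\]
For $r\geq1$, we view $A_r:=\bigoplus_{i=1}^rH^0(C,D^{\otimes i})$ as the space
of monic polynomials $t^r+a_1t^{r-1}+\dots+a_r$. The subspace $A\subseteq A_n$
is given by $a_1=0$. We write $P_a$ for the polynomial of $a\in A$, so that
$P_{h(E,\phi)}=\det(t-\phi)$. The spectral curve of $a$ is the zero scheme of
$P_a$ in the total space of $D$; it is finite and flat over $C$.

The following standard facts make up the setting of Theorem \ref{main}; see
\cite{nit,br}.

\begin{fact}\label{fact}
The variety $M$ is nonsingular and quasi-projective, and $h$ is projective. The
moduli space is fine: there is a universal Higgs bundle $(\mathcal E,\Phi)$ on
$C\times M$, and the tangent vectors at $(E,\phi)$ are the deformations of
$(E,\phi)$ over $k[\ve]=k[\ve]/(\ve^2)$ with trace zero and constant
determinant.
\end{fact}

Recall that $(E,\phi)$ is stable if every nonzero proper $\phi$-invariant
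subbundle has slope smaller than that of $E$. In particular, a stable Higgs
bundle is indecomposable and its endomorphisms are scalars. A nonzero morphism
from it to a stable Higgs bundle of smaller or equal slope is an isomorphism.

\subsection{Two lemmas on supports}\label{supports}

Let $q\colon X\to Y$ be a projective morphism of varieties, with $X$
nonsingular. The decomposition theorem \cite[Thm.~6.2.5]{bbd} states that
$Rq_*\oql$ is a finite direct sum of shifts of simple perverse sheaves. Their
supports are integral closed subvarieties of $Y$, which we call the
\emph{supports of $q$}.

\begin{lm}\label{crit}
{\rm ({\bf Supports force critical points})}
Let $Z$ be a support of $q$, and let $f$ be a regular function on $Y$ that
vanishes on $Z$. Then, for every $y\in Z$, the function $f\circ q$ has a
critical point in $q^{-1}(y)$.
\end{lm}

\begin{proof}
Suppose that there is none. The image in $Y$ of the critical locus of $f\circ q$
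is closed and does not contain $y$. After removing it, we may assume that
$f\circ q\colon X\to\mathbb A^1$ is smooth.

Let $R\Psi_f$ and $R\Phi_f$ be the nearby and vanishing cycle functors along
$f=0$. The constant sheaf has no vanishing cycles for a smooth morphism, and
vanishing cycles commute with proper direct images
\cite[Exp.~XIII, \S2.1]{sga7}. Hence $R\Phi_f(Rq_*\oql)=0$, and so
$R\Phi_f\mathcal P=0$ for a simple summand $\mathcal P$ with support $Z$. This
means that $\mathcal P|_{f=0}\cong R\Psi_f\mathcal P$. But $\mathcal P$ is zero
outside of $f=0$, so that $R\Psi_f\mathcal P=0$. Thus $\mathcal P=0$, a
contradiction.
\end{proof}

\begin{lm}\label{cover}
{\rm ({\bf Supports lift to covers})}
Consider a commutative square of projective morphisms
\[
\xymatrix{
\w X\ar[r]^{\pi}\ar[d]_{\w q} & X\ar[d]^{q}\\
\w Y\ar[r]^{\nu} & Y
}
\]
with $X$ and $\w X$ nonsingular, $\pi$ surjective and $\nu$ finite. Then every
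support of $q$ is the image under $\nu$ of a support of $\w q$.
\end{lm}

\begin{proof}
Over a dense open subset of $X$, the sheaf $R^0\pi_*\oql$ is lisse and contains
the constant sheaf. By the decomposition theorem for $\pi$, the intermediate
extension of this constant sheaf is a direct summand of $R\pi_*\oql$. As $X$ is
nonsingular, that extension is the constant sheaf on $X$. Therefore $Rq_*\oql$
is a direct summand of $\nu_*R\w q_*\oql$.

Since $\nu$ is finite, $\nu_*$ is exact for the perverse $t$-structure and
commutes with intermediate extensions. It thus sends a simple perverse sheaf
with support $\w Z$ to the intermediate extension of a lisse sheaf on a dense
open subset of $\nu(\w Z)$. All the simple constituents of the latter have
support $\nu(\w Z)$.
\end{proof}

\subsection{Variations of the Higgs field}\label{variations}

Let $(E,\phi)\in M$, and let $\fe$ be the bundle of traceless endomorphisms of
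$E$. It is self-dual via the trace form. Let $B$ be a nonzero effective divisor
on $C$.

\begin{defi}\label{defvar}
A \emph{variation along $B$} is a section $\psi$ of $\fe\otimes D$ on an open
neighborhood $U$ of $B$ such that some tangent vector $v\in T_{(E,\phi)}M$,
viewed as a deformation, restricts on $U$ to $(E[\ve],\phi+\ve\psi)$. We say
that $\psi$ \emph{represents} $v$.
\end{defi}

For sections $\sigma$ of $\fe\otimes L(B)$ and $\psi$ of $\fe\otimes D$, both
defined near $B$, set
\[
\langle\sigma,\psi\rangle:=\sum_{x\in B}\Res_x\tr(\sigma\psi).
\]
This induces a perfect pairing between the finite dimensional vector spaces
$(\fe\otimes L(B))|_B$ and $(\fe\otimes D)|_B$. We regard sections of
$\fe\otimes L(B)$ as rational sections of $\fe\otimes L$.

\begin{lm}\label{dual}
{\rm ({\bf Duality})}
Let $\sigma$ be a section of $\fe\otimes L(B)$ defined near $B$. Suppose that
$\langle\sigma,\psi\rangle=0$ for every variation $\psi$ along $B$. Then there
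is $s\in H^0(C,\fe\otimes L(B))$ such that $[\phi,s]=0$ and such that
$\sigma-s$ has no poles on $B$.
\end{lm}

\begin{proof}
Let $S\subseteq H^0(C,\fe\otimes L(B))$ be the subspace of sections that commute
with $\phi$. We must show that $\sigma|_B$ lies in the image of $S$. As the
pairing is perfect, it is enough to show that every element of
$(\fe\otimes D)|_B$ orthogonal to $S$ is the restriction of a variation.

Cover $C$ by an affine open neighborhood $U$ of $B$ and by the affine open set
$U'=C\setminus B$. Lift the given element to $\psi_0\in\Gamma(U,\fe\otimes D)$.
The restriction of $\psi_0$ to $U\cap U'$ is a \v Cech cocycle for
$\fe\otimes D(-B)$. The Serre duality pairing of its class with a section
$s\in H^0(C,\fe\otimes L(B))$ is $\pm\langle s,\psi_0\rangle$. Because
$\tr(s[\phi,\alpha])=\tr([s,\phi]\alpha)$, the space $S$ is the kernel of the
transpose of
\[
[\phi,-]\colon H^1(C,\fe(-B))\longrightarrow H^1(C,\fe\otimes D(-B)).
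\]
The class of $\psi_0$ is orthogonal to $S$, so it lies in the image of this map.
In other words, on $U\cap U'$ we have
\[
\psi_0=[\phi,\alpha]+\beta+\psi',
\]
with $\alpha\in\Gamma(U\cap U',\fe)$, $\beta\in\Gamma(U,\fe\otimes D(-B))$ and
$\psi'\in\Gamma(U',\fe\otimes D)$. Set $\psi:=\psi_0-\beta$. Then
\[
(1+\ve\alpha)(\phi+\ve\psi)(1+\ve\alpha)^{-1}=\phi+\ve\psi',
\qquad \det(1+\ve\alpha)=1 .
\]
Hence $1+\ve\alpha$ glues $(E[\ve],\phi+\ve\psi)$ on $U$ to
$(E[\ve],\phi+\ve\psi')$ on $U'$, and the result has trace zero and constant
determinant. So $\psi$ is a variation, and $\psi|_B=\psi_0|_B$.
\end{proof}

\section{Non-reduced spectral curves}\label{nonred}

In \S\ref{evaluation} we show that evaluating the Higgs field at a general point
of $C$ is a smooth operation. In \S\ref{flags} we combine this with the
Grothendieck--Springer resolution, and deduce that the spectral curve of a
general point of a support is reduced.

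\subsection{Evaluation at a point}\label{evaluation}

Choose $p\in C$ such that $L(p)$ is not a nontrivial $n$-torsion element of
$\Pic(C)$. If $g=0$, any point will do. If $g\geq1$, all but finitely many
points will do, because $p\mapsto L(p)$ is injective and $\Pic(C)[n]$ is finite.

Fix a basis of the fiber of $D$ at $p$. Then $\Phi_p$ is an endomorphism of the
vector bundle $\mathcal E_p:=\mathcal E|_{\{p\}\times M}$ on $M$. Let
$M^{\rm fr}\to M$ be the frame bundle of $\mathcal E_p$. Taking the matrix of
$\Phi_p$ in a frame defines a morphism
\[
{\rm ev}\colon M^{\rm fr}\longrightarrow\fg:=\mathfrak{sl}_n .
\]

\begin{lm}\label{ev}
The morphism ${\rm ev}$ is smooth.
\end{lm}

\begin{proof}
Source and target are nonsingular, so we need to see that the differential is
onto at every framed Higgs bundle $(E,\phi)$. Its image contains $\psi(p)$ for
every variation $\psi$ along $B=p$: use the deformation that $\psi$ represents,
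with the constant frame. By Lemma \ref{dual}, a linear form on $\fg$ that
vanishes on this image is given by $\langle s,-\rangle$, for some
$s\in H^0(C,\fe\otimes L(p))$ commuting with $\phi$. It remains to prove that
$s=0$.

We may view $s$ as a morphism of stable Higgs bundles
$(E,\phi)\to(E\otimes L(p),\phi\otimes1)$. Suppose that $s\neq0$. Since
$\deg L(p)\leq0$, it is an isomorphism. Taking determinants shows that $L(p)$ is
$n$-torsion, hence trivial by the choice of $p$. Then $s$ is a scalar with trace
zero, a contradiction.
\end{proof}

\subsection{Adding a flag}\label{flags}

Let $\w M$ be the closed subscheme of the bundle of complete flags in
$\mathcal E_p$ over which $\Phi_p$ preserves the flag. The projection
$\pi\colon\w M\to M$ is projective and surjective. The eigenvalues of $\Phi_p$
on the successive quotients of the flag define a morphism
\[
\tau\colon\w M\longrightarrow
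\ft:=\{(t_1,\dots,t_n)\in\mathbb A^n\mid t_1+\dots+t_n=0\}.
\]

\begin{lm}\label{tau}
The morphism $\tau$ is smooth. In particular, $\w M$ is nonsingular.
\end{lm}

\begin{proof}
Let $\w\fg$ be the variety of pairs made of a complete flag in $k^n$ and of an
element of $\fg$ that preserves it. This is a vector bundle over the flag
variety, and the eigenvalue morphism $\w\fg\to\ft$ is linear and surjective on
each fiber, hence smooth. By Lemma \ref{ev}, the composition
\[
M^{\rm fr}\times_M\w M\;=\;M^{\rm fr}\times_\fg\w\fg
\longrightarrow\w\fg\longrightarrow\ft
\]
is smooth. It is also the composition of $\tau$ with the smooth surjection
$M^{\rm fr}\times_M\w M\to\w M$. It follows that $\tau$ is smooth.
\end{proof}

For $a\in A$, let $P_{a,p}\in k[t]$ be the polynomial obtained by evaluating the
coefficients of $P_a$ at $p$.

\begin{pr}\label{reduced}
{\rm ({\bf Distinct eigenvalues})}
Let $Z$ be a support of $h$. Then $P_{a,p}$ has $n$ distinct roots for every $a$
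in a dense open subset of $Z$.
\end{pr}

\begin{proof}
The condition is open. Suppose that it fails at every point of $Z$. Let
$\w A\subseteq A\times\ft$ be defined by $P_{a,p}(t)=\prod_i(t-t_i)$. The
projection $\nu\colon\w A\to A$ is finite, and the projective morphism
$\w h:=(h\circ\pi,\tau)\colon\w M\to\w A$ satisfies
$\nu\circ\w h=h\circ\pi$. By Lemma \ref{cover}, we have $Z=\nu(\w Z)$ for some
support $\w Z$ of $\w h$.

The product $\prod_{i<j}(t_i-t_j)$ vanishes on the integral variety $\w Z$, so
one of its factors $f=t_i-t_j$ does. Since $f$ is a nonzero linear form on
$\ft$, Lemma \ref{tau} shows that $f\circ\w h$ has no critical points. This
contradicts Lemma \ref{crit}.
\end{proof}

\section{Reducible spectral curves}\label{reducible}

In \S\ref{residue} we attach a covector $\xi$ to a factorization of a
characteristic polynomial into coprime factors. In \S\ref{splitting} we show
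that no point of the Hitchin fiber is critical for $\xi$.

\subsection{The residue covector}\label{residue}

Let $n=n_1+n_2$ with $n_1,n_2\geq1$, and let
\[
\mu\colon A_{n_1}\times A_{n_2}\longrightarrow A_n
\]
be the multiplication of polynomials. A generic trivialization of $D$ allows us
to regard our polynomials as elements of $F[t]$, where $F:=k(C)$. A tangent
vector to $A_r$ is then a polynomial of degree less than $r$.

Throughout this section, we fix a point $b=(P_1,P_2)$ such that $a:=\mu(b)$ lies
in $A$ and such that $P_1$ and $P_2$ are coprime in $F[t]$. We have
\[
d\mu_b(\dot P_1,\dot P_2)=\dot P_1P_2+P_1\dot P_2 .
\]
By coprimality, every $\dot P\in F[t]$ of degree less than $n$ has a unique
expression
\begin{equation}\label{partial}
\dot P=R_1P_2+P_1R_2,\qquad R_i\in F[t],\quad\deg R_i<n_i .
\end{equation}
In particular, $d\mu_b$ is injective. Let $\theta(\dot P)$ be minus the
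coefficient of $t^{n_1-1}$ in $R_1$. It is a rational section of $D$, and it
depends linearly on $\dot P$.

Choose a nonempty finite set $\Sigma\subseteq C$ containing the zeros of the
resultant of $P_1$ and $P_2$, which is a nonzero section of
$D^{\otimes n_1n_2}$. Choose a rational section $\lambda$ of $L$ with neither
zeros nor poles on $\Sigma$. Then $\lambda\,\theta(\dot P)$ is a rational
$1$-form, and we define $\xi\in T_a^*A$ by
\begin{equation}\label{xi}
\xi(\dot P):=\sum_{x\in\Sigma}\Res_x\big(\lambda\,\theta(\dot P)\big).
\end{equation}

\subsection{Critical Higgs bundles split}\label{splitting}

\begin{pr}\label{covector}
{\rm ({\bf A non-critical conormal covector})}
\begin{enumerate}
\item The covector $\xi$ vanishes on $T_aA\cap{\rm Im}(d\mu_b)$.
\item For every $m\in h^{-1}(a)$, we have $\xi\circ dh_m\neq0$.
\end{enumerate}
\end{pr}

\begin{proof}
If $\dot P=d\mu_b(\dot P_1,\dot P_2)$, then $R_1=\dot P_1$ in \eqref{partial}.
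Hence $\theta(\dot P)$ has no poles, and (1) follows.

We prove (2). Let $m=(E,\phi)$, and let $V$ be the generic fiber of $E$. We have
$V=V_1\oplus V_2$, where $V_i:=\ker P_i(\phi)$, and the characteristic
polynomial of $\phi_i:=\phi|_{V_i}$ is $P_i$. The subbundles $E_i:=E\cap V_i$
are nonzero and $\phi$-invariant. Let $\Pi$ be the projector onto $V_1$ with
kernel $V_2$; it is a rational endomorphism of $E$. At a point
$x\notin\Sigma$, after trivializing $D$, we can write $Q_1P_1+Q_2P_2=1$ in
$\cO_{C,x}[t]$, and then $\Pi=(Q_2P_2)(\phi)$. So $\Pi$ is regular outside of
$\Sigma$.

Assume that $\xi\circ dh_m=0$. We shall show that $\Pi$ is regular on $\Sigma$
as well. This gives $E=E_1\oplus E_2$, which contradicts stability.

{\bf Applying duality.}
Let $B$ be an effective divisor with support $\Sigma$ that bounds the poles of
$\Pi$. Let $\psi$ be a variation along $B$, representing $v\in T_mM$, and write
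it in blocks $\psi_{ij}$ with respect to $V=V_1\oplus V_2$. The off-diagonal
blocks of $t-\phi-\ve\psi$ are multiples of $\ve$, and $\ve^2=0$. Therefore
\[
P_a+\ve\,dh_m(v)=\det(t-\phi-\ve\psi)
=\det(t-\phi_1-\ve\psi_{11})\,\det(t-\phi_2-\ve\psi_{22}).
\]
The first factor on the right is thus $P_1+\ve R_1$, with $R_1$ as in
\eqref{partial} for $\dot P=dh_m(v)$. Reading off its coefficient of
$t^{n_1-1}$, we find that
\[
\theta(dh_m(v))=\tr\psi_{11}=\tr(\Pi\psi).
\]
Set $\sigma:=\lambda\,(\Pi-\frac{n_1}{n}{\rm Id})$, a section of
$\fe\otimes L(B)$ near $B$. Since $\tr\psi=0$, we get
$\langle\sigma,\psi\rangle=\xi(dh_m(v))=0$. Lemma \ref{dual} now provides a
rational section $s$ of $\fe\otimes L$ that commutes with $\phi$, is regular
outside of $\Sigma$, and is such that
\begin{equation}\label{polar}
\lambda\Pi-s\quad\text{is regular on }\Sigma .
\end{equation}

{\bf The section $s$ is nilpotent.}
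As $s$ commutes with $\phi$, it preserves $V_1$ and $V_2$. We claim that it maps
$E_i$ into $E_i\otimes L$. This is clear outside of $\Sigma$. On $\Sigma$ it
follows from \eqref{polar}, because $\Pi$ acts on $E_i$ as the identity or as
zero. The coefficients of the characteristic polynomial of $s|_{E_i}$ are
therefore global sections of positive powers of $L$. They vanish, since
$\deg L<0$. Hence $s$ is nilpotent.

{\bf The projector is regular.}
Set $u:=\Pi-s/\lambda$. By \eqref{polar} and the choice of $\lambda$, this
rational endomorphism of $E$ is regular on $\Sigma$. It is unipotent on $V_1$
and nilpotent on $V_2$, so that
\[
\Pi=1-(1-u^n)^n .
\]
Thus $\Pi$ is regular on $\Sigma$, as required.
\end{proof}

\section{Proof of the main theorem}\label{final}

\S\ref{proof} puts Propositions \ref{reduced} and \ref{covector} together.
\S\ref{remarks} contains three remarks that are not needed for the proof.

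\subsection{Proof of Theorem \ref{main}}\label{proof}

Let $Z$ be a support of $h$, and suppose that its generic point is not elliptic.

Let $k'$ be an algebraic closure of $k(Z)$, and let $P$ be the polynomial of the
corresponding $k'$-point of $A$. Its spectral curve is flat over $C_{k'}$ and is
not integral, so $P$ is reducible over the function field of $C_{k'}$. The local
rings of $C_{k'}$ are integrally closed, so the monic factors of $P$ have
regular coefficients. Thus, for some $n_1,n_2\geq1$ with $n_1+n_2=n$, the
generic point of $Z$ lies in the image of
$\mu\colon A_{n_1}\times A_{n_2}\to A_n$. Let
$W\subseteq A_{n_1}\times A_{n_2}$ be an integral closed subvariety that $\mu$
maps dominantly to $Z$.

By Proposition \ref{reduced}, we can choose $b=(P_1,P_2)\in W$ such that
$a:=\mu(b)$ is a nonsingular point of $Z$ and $P_{a,p}$ has distinct roots. The
resultant of $P_1$ and $P_2$ is then nonzero at $p$. So $P_1$ and $P_2$ are
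coprime, and we are in the situation of \S\ref{reducible}. The map
$d\mu_b\colon T_bW\to T_aZ$ is injective, and
\[
\dim T_bW\geq\dim W\geq\dim Z=\dim T_aZ .
\]
It is therefore bijective. By Proposition \ref{covector}.(1), the covector $\xi$
vanishes on $T_aZ$. Consequently there is a function $f$ in the ideal of
$Z\subseteq A$ with $df_a=\xi$. By Proposition \ref{covector}.(2), the function
$f\circ h$ has no critical point in $h^{-1}(a)$. This contradicts Lemma
\ref{crit}, and the theorem is proved. \qed

\subsection{Concluding remarks}\label{remarks}

\begin{rmk}
{\rm ({\bf $GL_n$})}
Let $h_n\colon M_n\to A_n$ be the $GL_n$ Hitchin fibration in rank $n$ and
degree $\deg\Lambda$. Adding a scalar to $\phi$ and tensoring $E$ with a line
bundle define a finite surjection $H^0(C,D)\times\Pic^0(C)\times M\to M_n$. It
covers an isomorphism $H^0(C,D)\times A\cong A_n$ that translates spectral
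curves. By Lemma {\rm\ref{cover}} and the K\"unneth formula, every support of
$h_n$ has the form $H^0(C,D)\times Z$, with $Z$ a support of $h$, and so it
meets the elliptic locus. Together with Ng\^o's theorem over that locus, this
recovers the main result of \cite{cl}.
\end{rmk}

\begin{rmk}
{\rm ({\bf $D=K_C(p)$})}
In this case $L(p)$ is trivial, so the point $p$ can be used in
{\rm\S\ref{nonred}}, and {\rm\S\ref{reducible}} becomes unnecessary. Indeed, by
the residue theorem, the trace of a monic factor of $P_a$ vanishes at $p$. The
non-elliptic part of $\w A$ thus lies over the hyperplanes
$\sum_{i\in I}t_i=0$, where $\emptyset\neq I\subsetneq\{1,\dots,n\}$. The proof
of Proposition {\rm\ref{reduced}} applies to these hyperplanes without change.
\end{rmk}

\begin{rmk}
{\rm ({\bf $D=K_C$})}
The inequality $\deg L<0$ enters the argument twice: in Lemma {\rm\ref{ev}}, and
in the nilpotency of $s$ in Proposition {\rm\ref{covector}}. When $D=K_C$, the
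section $s$ may act on $E_1$ and $E_2$ with different constant eigenvalues. This
agrees with \cite{dhm}, where loci of reducible spectral curves are shown to be
supports of the $GL_n$ Hitchin fibration for $D=K_C$.
\end{rmk}

\end{document}
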